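\documentclass[11pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{{\textcolor{Red}{\mathbf R}}}
\newcommand{\GG}{{\textcolor{Green}{\mathbf G}}}
\newcommand{\BB}{{\textcolor{Blue}{\mathbf B}}}

\begin{document}
\title{A short combinatorial proof of Russell's three-colored\\ (mod 10) partition identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of M.~C.~Russell's two (mod 10) identities for three-colored partitions. After a staircase is removed, each partition splits into two independent pieces, and both pieces can be counted directly. The argument needs no functional equations, multisums, or computer algebra. It also gives an explicit bijection onto pairs made of a partition into distinct parts and a Rogers-Ramanujan partition.
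\end{abstract}

\section{Introduction}

A three-colored partition $\lambda$ is a finite multiset of positive integers (its \emph{parts}), each colored red ($\RR$), green ($\GG$), or blue ($\BB$). We list the parts in increasing order. We write $|\lambda|$ for their sum, $\ell(\lambda)$ for their number, and $r(\lambda)$ for the number of red ones.

M.~C.~Russell~\cite{Rus} introduced the set $\Gamma$ of three-colored partitions in which no two parts have the same size and none of the following pairs occurs, for any $j$:
\begin{align*}
&j_\RR+(j+1)_\RR, && j_\RR+(j+2)_\RR, && j_\RR+(j+1)_\BB, && j_\BB+(j+1)_\RR,\\
&j_\GG+(j+1)_\RR, && j_\GG+(j+2)_\RR, && j_\GG+(j+1)_\BB, && j_\BB+(j+1)_\GG.
\end{align*}
It is enough to test adjacent parts, because a part of size $j+1$, whatever its color, already excludes $(j+2)_\RR$. Hence $\Gamma$ is described by the following minimal differences between adjacent parts, where the row gives the color of the smaller part:
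\begin{equation}\label{eq:matrix}
\begin{array}{c|ccc}
 & \RR & \GG & \BB\\ \hline
\RR & 3&1&2\\
\GG & 3&1&2\\
\BB & 2&2&1
\end{array}
\end{equation}
Let $\Gamma_0$ consist of the partitions in $\Gamma$ that avoid $1_\RR$, and let $\Gamma_1$ consist of those that avoid all of $1_\RR$, $2_\RR$, and $1_\BB$.

All series are formal. We put $(a;q)_k=\prod_{0\le j<k}(1-aq^j)$ for $0\le k\le\infty$, and $(a,b;q)_k=(a;q)_k(b;q)_k$. Our aim is a simple proof of the two main results of~\cite{Rus}.

\begin{thm}[Russell]\label{thm:1}
If $A(n)$ counts the partitions of $n$ in $\Gamma_0$, then
\begin{equation}
\sum_{n\ge0}A(n)q^n=\frac{1}{(q;q^2)_\infty\,(q,q^4;q^5)_\infty}.
\end{equation}
\end{thm}

\begin{thm}[Russell]\label{thm:2}
If $A^\ast(n)$ counts the partitions of $n$ in $\Gamma_1$, then
\begin{equation}
\sum_{n\ge0}A^\ast(n)q^n=\frac{1}{(q;q^2)_\infty\,(q^2,q^3;q^5)_\infty}.
\end{equation}
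\end{thm}

We obtain both from the case $t=x=1$ of a single formula. The two extra variables add nothing to the length of the proof.

\begin{thm}\label{thm:3}
For $s\in\{0,1\}$,
\begin{equation}\label{eq:main}
\sum_{\lambda\in\Gamma_s}t^{r(\lambda)}x^{\ell(\lambda)}q^{|\lambda|}
=\sum_{k\ge0}\frac{x^kq^{k^2+sk}}{(q;q)_k}\,(-tq;q)_k\,(-xq^{k+1};q)_\infty .
\end{equation}
\end{thm}

For example, the coefficient of $q^6$ on the right is $(2+t)x+(8+5t)x^2+2x^3$ when $s=0$, and $(2+t)x+(6+2t)x^2+x^3$ when $s=1$. These match the $A(6)=18$ and $A^\ast(6)=12$ partitions listed in~\cite{Rus}.

Russell's proof passes through triple sums with $q$-trinomial coefficients. He uncouples a system of functional equations by the Murray-Miller algorithm, and then ties the triple sums to $\Gamma$ and to the Rogers-Ramanujan series through five linear combinations of ``atomic relations,'' verified in Maple. S.~Chern~\cite{Chern} later derived triple sums for $\Gamma$ by hand, keeping track of all three colors, and settled a conjecture from~\cite{Rus}. He does so by checking that the sums solve a $q$-difference system attached to a linked partition ideal; the step from the sums to the products is not redone there. Our argument replaces both steps by a direct count and uses no result of either paper.

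The tools we use are old. Removing a staircase is a standard device; see, for instance, S.~Kanade and Russell~\cite{KR}. The red and green sequences in Lemma~\ref{lem:split} are, up to a shift, a known model for the sum side of Lebesgue's identity; see K.~Alladi and B.~Gordon~\cite{AGcf} and G.~E.~Andrews~\cite{AndColor}. We count them as S.~Fu does in~\cite[Section~2]{Fu}. Cutting a partition into distinct parts at the length of a second partition occurs in work of Alladi and Gordon~\cite{AGSchur} and of Alladi, Andrews, and Gordon~\cite{AAG}. Recently H.~Li and M.~J.~Schlosser~\cite{LS}, treating a different identity, combined that cut with a study of the word formed by the entries of equal value after a staircase is removed. What we add is the decomposition of $\Gamma_s$ in Lemma~\ref{lem:split}.

\section{Preliminaries}

From now on, fix $s\in\{0,1\}$. We quote only the classical results with which Russell's proof also ends. They are Euler's identity~\cite[Chapter~1]{AndBook} and the Rogers-Ramanujan identities~\cite{Rog}, \cite[Chapter~7]{AndBook}:
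\begin{equation}\label{eq:classical}
(-q;q)_\infty=\frac1{(q;q^2)_\infty},
\qquad\qquad
\sum_{k\ge0}\frac{q^{k^2+sk}}{(q;q)_k}=\frac1{(q^{1+s},q^{4-s};q^5)_\infty}.
\end{equation}

\subsection{Removing the staircase}

Let $\lambda$ be a three-colored partition with parts of distinct sizes $\lambda_1<\dots<\lambda_\ell$. Its \emph{reduction} is the sequence
\[
\lambda_1-1,\quad \lambda_2-2,\quad \dots,\quad \lambda_\ell-\ell,
\]
in which each entry keeps its color. Every finite sequence of colored nonnegative integers with weakly increasing values is the reduction of exactly one such $\lambda$. For reductions, the minimal differences~\eqref{eq:matrix} become
\begin{equation}\label{eq:reduced}
\begin{array}{c|ccc}
 & \RR & \GG & \BB\\ \hline
\RR & 2&0&1\\
\GG & 2&0&1\\
\BB & 1&1&0
\end{array}
\end{equation}
A \emph{block} is a maximal run of entries of equal value.

\begin{lem}\label{lem:blocks}
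We have $\lambda\in\Gamma_s$ if and only if the reduction of $\lambda$ has the following properties.
\begin{itemize}
\item[(a)] Each block is either entirely blue, or is one red or green entry followed by zero or more green entries.
\item[(b)] If $h_\RR$ is an entry, then there is no non-blue block of value $h-1$.
\item[(c)] All entries of value less than $s$ are green, and $s_\RR$ is not an entry.
\end{itemize}
\end{lem}

\begin{proof}
The zeros of~\eqref{eq:reduced} are at $\RR\GG$, $\GG\GG$, and $\BB\BB$, so the conditions inside the blocks amount to (a). Between adjacent blocks only the two $2$'s can be violated. Given (a), a red entry always begins its block, and a block ends in red or green exactly when it is non-blue. So the conditions between blocks amount to (b).

Now let $\lambda\in\Gamma$. Each of $1_\RR$, $1_\BB$, $2_\RR$ can occur only as the smallest part. Thus $\lambda\in\Gamma_0$ means that the reduction does not begin with $0_\RR$, which by (a) is (c) for $s=0$. Likewise, $\lambda\in\Gamma_1$ means that it does not begin with $0_\RR$, $0_\BB$, or $1_\RR$. This is (c) for $s=1$, because by (a) and (b) a reduction beginning with $0_\GG$ has only green zeros and no $1_\RR$.
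\end{proof}

\subsection{Leaders}

Call the first entry of each non-blue block of value at least $s$ a \emph{leader}. Let $H=(h_1,\dots,h_k)$ be the sequence of leaders, with their colors. Let $F=(f_1,\dots,f_m)$ be the sequence of all other entries, \emph{with their colors erased}. Put $\varepsilon_i=1$ if $h_i$ is red and $\varepsilon_i=0$ if it is green.

\begin{lem}\label{lem:split}
The map $\lambda\mapsto(H,F)$ is a bijection from $\Gamma_s$ onto the set of pairs of finite, possibly empty, sequences in which $H$ consists of red and green integers satisfying
\begin{equation}\label{eq:leaders}
h_i-h_{i-1}\ge1+\varepsilon_i\quad(1\le i\le k),\qquad\text{where } h_0=s-1,
\end{equation}
and $F$ is an arbitrary weakly increasing sequence of nonnegative integers.
\end{lem}

\begin{proof}
First consider all reductions that satisfy (a) and whose entries of value less than $s$ are green. They correspond bijectively to the pairs $(H,F)$ with $s\le h_1<\dots<h_k$, colored red and green in any way, and with $F$ arbitrary. Indeed, there is exactly one way to rebuild the reduction. Merge $H$ and $F$, putting each leader first in its block. Then color an entry of $F$ green if its value occurs in $H$ or is less than $s$, and blue otherwise.

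It remains to impose (b) and the absence of $s_\RR$. Every red entry is a leader, and the non-blue blocks of value at least $s$ are exactly the blocks that have leaders. So these two conditions say that $h_i\ne h_{i-1}+1$ whenever $h_i$ is red. This gives~\eqref{eq:leaders} and places no restriction on $F$.
\end{proof}

For example, take $s=0$ and
\begin{equation}\label{eq:example}
\lambda=1_\BB+2_\BB+4_\RR+5_\GG+7_\GG+9_\BB+11_\RR .
\end{equation}
The reduction, divided into blocks, is $0_\BB\,0_\BB\mid1_\RR\,1_\GG\mid2_\GG\mid3_\BB\mid4_\RR$. Hence $H=(1_\RR,2_\GG,4_\RR)$ and $F=(0,0,1,3)$.

\section{Proofs}

Two steps remain:
\begin{itemize}
\item Share the staircase between $H$ and $F$, and count the two separately. This gives Theorem~\ref{thm:3}.
\item Put $t=x=1$, so that the two products in the numerator of~\eqref{eq:main} join into one.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:3}}

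\begin{proof}
In the notation of Lemma~\ref{lem:split}, we have $\ell(\lambda)=k+m$, $r(\lambda)=\varepsilon_1+\dots+\varepsilon_k$, and
\begin{equation}\label{eq:size}
|\lambda|=\sum_{i=1}^k(h_i+i)+\sum_{j=1}^m(f_j+k+j),
\end{equation}
since the staircase we removed was $1+2+\dots+(k+m)$. Fix $k$. By the lemma, $H$ and $F$ may be chosen independently.

To choose $H$, write $h_i-h_{i-1}=1+\varepsilon_i+d_i$. By~\eqref{eq:leaders}, the numbers $\varepsilon_i\in\{0,1\}$ and $d_i\ge0$ are free. We have $h_i+i=s+2i-1+\sum_{p\le i}(\varepsilon_p+d_p)$, and therefore
\[
\sum_{i=1}^k(h_i+i)=k^2+sk+\sum_{i=1}^k(k+1-i)(\varepsilon_i+d_i).
\]
So the choices of $H$ contribute
\[
x^kq^{k^2+sk}\prod_{i=1}^k\frac{1+tq^{k+1-i}}{1-q^{k+1-i}}
=\frac{x^kq^{k^2+sk}}{(q;q)_k}\,(-tq;q)_k .
\]

As $F$ varies, the numbers $f_j+k+j$ form each partition into distinct parts greater than $k$ exactly once. So the choices of $F$ contribute $(-xq^{k+1};q)_\infty$. Multiplying the two contributions and summing over $k$ gives~\eqref{eq:main}.
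\end{proof}

\subsection{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}

\begin{proof}
Put $t=x=1$ in~\eqref{eq:main}. Since $(-q;q)_k(-q^{k+1};q)_\infty=(-q;q)_\infty$ for every $k$, we get
\begin{equation}\label{eq:final}
\sum_{\lambda\in\Gamma_s}q^{|\lambda|}=(-q;q)_\infty\sum_{k\ge0}\frac{q^{k^2+sk}}{(q;q)_k}.
\end{equation}
By~\eqref{eq:classical}, the right side equals
\[
\frac1{(q;q^2)_\infty\,(q^{1+s},q^{4-s};q^5)_\infty}.
\]
The case $s=0$ is Theorem~\ref{thm:1}, and the case $s=1$ is Theorem~\ref{thm:2}.
\end{proof}

\section{Discussion}

Equation~\eqref{eq:final} was obtained without quoting any identity. It shows that Theorems~\ref{thm:1} and~\ref{thm:2} imply the Rogers-Ramanujan identities in turn, so every proof of them must either use those identities or reprove them.

The count behind~\eqref{eq:final} can be written as a bijection. Send $\lambda\in\Gamma_s$ to the pair $(\delta,\mu)$ given by
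\begin{align*}
\delta&=\{k+1-i:\varepsilon_i=1\}\cup\{f_j+k+j:1\le j\le m\},\\
\mu_i&=s+2i-1+d_1+\dots+d_i\qquad(1\le i\le k).
\end{align*}
Then $\delta$ is a partition into distinct parts, the parts of $\mu$ exceed $s$ and differ by at least $2$, and $|\delta|+|\mu|=|\lambda|$. Every such pair arises exactly once: $\mu$ determines $k$ and the $d_i$, the parts of $\delta$ up to $k$ determine the $\varepsilon_i$, and the larger parts of $\delta$ determine $F$. For instance, the partition~\eqref{eq:example} of $39$ is sent to $\delta=1+3+4+5+7+10$ and $\mu=1+3+5$.

Together, $\delta$ and $\mu$ have $\ell(\lambda)+r(\lambda)$ parts. Correspondingly, taking $t=x=y$ in Theorem~\ref{thm:3} gives
\begin{equation}\label{eq:conj}
\sum_{\lambda\in\Gamma_s}y^{\ell(\lambda)+r(\lambda)}q^{|\lambda|}
=(-yq;q)_\infty\sum_{k\ge0}\frac{y^kq^{k^2+sk}}{(q;q)_k}.
\end{equation}
For $s=0$, Russell conjectured~\cite[Conjecture~3]{Rus}, and Chern proved~\cite{Chern}, that the left side equals a certain triple sum. Russell had already shown that this triple sum equals the right side~\cite[Section~3.1]{Rus}. The bijection proves~\eqref{eq:conj} directly, and it explains why red parts are counted twice in that conjecture.

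\end{document}
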